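\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\En}{\mathcal E}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\Sh}{\Sigma_{\rm hot}}
\newcommand{\Sc}{\Sigma_{\rm cold}}
\newcommand{\Sm}{\Sigma_{\rm mix}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf THE BOUNDARY OF THE ORBITAL BETA PROCESS:\\ UNIVERSALITY AND PHASE TRANSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis and Najnudel proved that, for each fixed $\beta\in(0,\infty]$, the Markov chain with Dixon--Anderson transitions has the boundary found by Pickrell and by Olshanski and Vershik for $\beta=2$. We replace the Dirichlet weights defining these transitions by arbitrary exchangeable weights, whose law may change with the level, and show that the classification persists if and only if an explicit series converges. For Dixon--Anderson transitions with parameter $\beta_n$ at level $n$, the condition is $\sum_n n^{-1}(1+n\beta_n)^{-1}<\infty$. We then go beyond this threshold. For every sequence $(\beta_n)$ in $[0,\infty]$ we determine all extremal consistent distributions of finite variance. There are exactly four regimes, with the theorems of Olshanski--Vershik and of de Finetti at the two ends.
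\end{abstract}

\tableofcontents

\section{Introduction}

The ergodic unitarily invariant measures on infinite Hermitian matrices are indexed by a space $\Omega$ of parameters $(\alpha^+,\alpha^-,\gamma_1,\gamma_2)$. This is a theorem of Pickrell \cite{Pi} and of Olshanski and Vershik \cite{OV}. Borodin and Olshanski \cite{BO} showed that the parameters can be read almost surely from the spectra of large corners. These spectra form a Markov chain which makes sense for any $\beta\in(0,\infty]$, and Assiotis and Najnudel \cite{AN} proved that its boundary is always $\Omega$. Their proof for finite $\beta$ rests on multivariate Bessel functions. Brennecken and R\"osler \cite{BR} derived the asymptotics of these functions from Jack expansions and extended them to type $B$. Both arguments need Dirichlet weights with the same parameter at all levels of an array.

One step of the chain is a randomized derivative of a polynomial. Galligo, Najnudel and Vu \cite{GNV} and Galligo and Najnudel \cite{GN} studied the effect of this operation on empirical distributions of roots. For the ordinary derivative, limits of fixed degree are studied in \cite{HS,Ca}. High-temperature limits, where $\beta$ decreases with the size of the system, appear in \cite{BCG,Zh}.

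The goal of this paper is to find exactly which randomized derivatives have the Olshanski--Vershik boundary, and to describe what replaces it when the temperature rises too quickly with the level. We begin with some definitions. As in \cite{AN}, we write $\theta=\beta/2$ and $W^n=\{x\in\R^n:x_1\ge\dots\ge x_n\}$.

\begin{defn}
A weight sequence is a sequence of independent random vectors $w^{(n)}=(w_1,\dots,w_n)$, $n\ge2$, each exchangeable, with nonnegative entries of sum one. For $x\in W^n$, let $\Lambda_{n,n-1}(x,\cdot)$ be the law of the ordered roots $y=y(x,w^{(n)})$ of
\begin{equation}\label{poly}
z\mapsto\sum_{j=1}^n w_j\prod_{k\ne j}(z-x_k).
\end{equation}
We define $c_n\in[0,1]$ by $\E[w^{(n)}_1w^{(n)}_2]=(1-c_n)/n^2$.
\end{defn}

The roots are real and interlace with $x$. If $w^{(n)}$ is Dirichlet distributed with all parameters equal to $\theta_n$, we get the Dixon--Anderson kernel, and
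\[
c_n=\frac1{1+n\theta_n}.
\]
We include among the Dirichlet weights the case $\theta_n=\infty$, which is ordinary differentiation, and the case $\theta_n=0$, which deletes a uniformly chosen root.

Let $\Lambda_{N,K}$ be the composite kernel from $W^N$ to $W^K$. The law $\PP_x$ of the chain $(a^{(N)},\dots,a^{(1)})$ started at $a^{(N)}=x$ is the \emph{orbital distribution} with top row $x$. The law of an infinite array $(a^{(n)})_{n\ge1}$ is \emph{consistent} if, for each $N$, its first $N$ rows given $a^{(N)}$ follow $\PP_{a^{(N)}}$. Consistent distributions form a convex set, and each is determined by the laws of its individual rows.

\begin{defn}
Let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\gamma_2)$, where $\alpha^\pm$ are nonincreasing, nonnegative, square summable sequences, $\gamma_1\in\R$ and $\gamma_2\ge0$. It carries the $\sigma$-algebra generated by the coordinates. A sequence $x^{(N)}\in W^N$ satisfies the Olshanski--Vershik (O-V) conditions with limit point $\omega$ if, for all $i$,
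\[
\frac{(x^{(N)}_i)_+}N\to\alpha_i^+,\quad
\frac{(-x^{(N)}_{N+1-i})_+}N\to\alpha_i^-,\quad
\sum_j\frac{x^{(N)}_j}N\to\gamma_1,\quad
\sum_j\frac{(x^{(N)}_j)^2}{N^2}\to\delta,
\]
where $\delta=\gamma_2+\sum_i(\alpha_i^+)^2+\sum_i(\alpha_i^-)^2$.
\end{defn}

\begin{thm}\label{main1}
Take any weight sequence with $\sum_n c_n/n<\infty$. There are pairwise distinct consistent distributions $\M_\omega$, $\omega\in\Omega$, with the following properties.
\begin{enumerate}
\item The extremal consistent distributions are exactly the $\M_\omega$. The map $\nu\mapsto\int\M_\omega\,\nu(d\omega)$ is a bijection from the probability measures on $\Omega$ onto the consistent distributions. Under $\int\M_\omega\,\nu(d\omega)$, the rows a.s.\ satisfy the O-V conditions, with a limit point of law $\nu$.
\item The measures $\Lambda_{N,K}(x^{(N)},\cdot)$ converge weakly for every $K$ if and only if $(x^{(N)})$ satisfies the O-V conditions. If the limit point is $\omega$, the limits are the laws of the rows under $\M_\omega$.
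\item Under $\M_\omega$ all moments are finite, and
\[
\E\prod_{j=1}^n(z-a_j^{(n)})=\sum_{k=0}^n u_k\frac{n!}{(n-k)!}z^{n-k},
\]
where, whatever the weights,
\begin{equation}\label{LP}
\sum_{k\ge0}u_kz^k=e^{-\gamma_1z-\gamma_2z^2/2}\prod_ie^{\alpha_i^+z}(1-\alpha_i^+z)\prod_ie^{-\alpha_i^-z}(1+\alpha_i^-z).
\end{equation}
\end{enumerate}
\end{thm}

For constant $\theta$ one has $c_n=O(1/n)$, and we recover the classification of \cite{AN}. The hypothesis cannot be weakened: the conclusion fails for every weight sequence which violates it.

\begin{thm}\label{main2}
Take any weight sequence with $\sum_nc_n/n=\infty$, and any consistent distribution. Almost surely, if the rows satisfy the O-V conditions, then $\alpha^+=\alpha^-=0$ and $\gamma_2=0$.
\end{thm}

Past this threshold the rows must be normalized differently. For $x\in W^n$, put
\[
L_n=\prod_{k=2}^n\Big(1+\frac{c_k}{k-1}\Big),\qquad
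b_n=\frac n{L_n}=\prod_{k=2}^n\frac k{k-1+c_k},
\]
\[
m(x)=\frac1n\sum_jx_j,\qquad
\kappa_n(x)=\frac1{L_n}\sum_j\Big(\frac{x_j}{b_n}\Big)^2\delta_{x_j/b_n}.
\]
We also introduce three series:
\[
\Sh=\sum_n\frac{c_n}n,\qquad \Sc=\sum_n\frac{1-c_n}n,\qquad \Sm=\sum_n\frac{c_n(1-c_n)}n.
\]
Thus $L_n$ is bounded iff $\Sh<\infty$, and $b_n$ is bounded iff $\Sc<\infty$. We write $\|\cdot\|$ for the Euclidean norm, and $\mathcal M(\R)$ for the finite positive measures on $\R$ with the weak topology. A consistent distribution has \emph{finite variance} if $\E\|a^{(n)}\|^2<\infty$ for all $n$.

\begin{thm}\label{main3}
Take Dirichlet weights with arbitrary parameters $\theta_n\in[0,\infty]$. Exactly one of the following cases occurs. In each case, the extremal consistent distributions of finite variance are in bijection with the set indicated, through the almost sure limit indicated.
\begin{enumerate}
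\item $\Sh<\infty$: the set $\Omega$, through the O-V limit point.
\item $\Sm=\infty$: the half-plane $\R\times[0,\infty)$, through the limit of
$\big(m(a^{(n)}),\|a^{(n)}\|^2/(nb_n)\big)$.
\item $\Sm<\infty$ and $\Sh=\Sc=\infty$: the set $\R\times\mathcal M(\R)$, through the limit of $\big(m(a^{(n)}),\kappa_n(a^{(n)})\big)$.
\item $\Sc<\infty$: the probability measures on $\R$ with finite second moment, through the limit of the empirical measure of $a^{(n)}$.
\end{enumerate}
These limits exist a.s.\ under every consistent distribution of finite variance. Such a distribution is a mixture of the above extremal ones in a unique way, the mixing measure being the law of the limit.
\end{thm}

For example, $\theta_n=gn^{-s}$ with $g>0$ falls in case 1 if $s<1$, in case 2 if $s=1$, and in case 4 if $s>1$. For $s=1$, the parameters $\alpha^\pm$ disappear and $b_n$ has order $n^{g/(1+g)}$. The sequence $\theta_n=(\log n)^p/n$ is in case 1 exactly when $p>1$. Case 3 occurs if $\theta_n$ alternates between $0$ and $1$.

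\begin{rmk}
Theorems \ref{main1} and \ref{main2} involve no moment assumption. In cases 2--4 of Theorem \ref{main3}, we do not classify the extremal distributions of infinite variance. These can exist, as de Finetti's theorem shows for $\theta_n\equiv0$. Also, for general weights we have no counterpart of the explicit law of the diagonal entries found in \cite{AN}.
\end{rmk}

\begin{rmk}
The outline of the proof is Vershik's ergodic method \cite{Ve}, as in \cite{OV,AN}. The fact that the expected characteristic polynomial does not depend on $\beta$ is known from \cite{GM} and is used in \cite{GN}. Our substitute for Bessel functions is the invariance principle of Section \ref{invariance}, which is in the spirit of Chatterjee's Lindeberg principle for exchangeable variables \cite{Ch}. It combines the standard device of almost analytic extension with the observation that the kernels, applied to complex roots, preserve plurisubharmonic functions.
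\end{rmk}

\paragraph{Organisation of the paper}
Section \ref{steps} reduces Theorems \ref{main1} and \ref{main3} to five propositions. Section \ref{onestep} studies a single transition and proves Theorem \ref{main2}. Section \ref{invariance} establishes the invariance principle. Sections \ref{summable} and \ref{dirichlet} show that the parameters are approximately conserved by the chain, first when $\Sh<\infty$ and then for all Dirichlet weights. Section \ref{disintegration} constructs the extremal distributions and proves the disintegration.

\section{The main steps of the proof}\label{steps}

A \emph{test function} is a real symmetric $h\in C_c^\infty(\R^K)$. We write $H_n=\Lambda_{n,K}h$, viewed as a symmetric function on $\R^n$. Constants $C$ never depend on the level or on the row.

Let $(\Pi,d)$ be a Polish space and let $\pi_n:W^n\to\Pi$ be continuous maps. Let $\Pi_\infty$ be the set of limits of convergent sequences $(\pi_n(x^{(n)}))_{n\ge1}$; it is closed. We consider a stability property and an equicontinuity property.
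\begin{itemize}
\item[(S)] If $\pi_N(x^{(N)})\to p$, then the laws $\Lambda_{N,n}(x^{(N)},\cdot)$ are tight for each $n$, and for each $\varepsilon>0$,
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\PP_{x^{(N)}}\big(d(\pi_n(a^{(n)}),p)>\varepsilon\big)=0.
\]
\item[(E)] If $x,x'\in W^n$ depend on $n$, and $\pi_n(x)$, $\pi_n(x')$ have the same limit along a subsequence, then $H_n(x)-H_n(x')\to0$ along it, for every test function.
\end{itemize}

\begin{prop}\label{abstract}
Assume (S) and (E). There are distinct extremal consistent distributions $\M_p$, $p\in\Pi_\infty$, whose row laws depend continuously on $p$, such that:
\begin{enumerate}
\item if $\pi_N(x^{(N)})\to p$, then $\Lambda_{N,K}(x^{(N)},\cdot)$ converges to the law of $a^{(K)}$ under $\M_p$;
\item if $\M$ is consistent and $\pi_n(a^{(n)})$ converges $\M$-a.s., then $\M=\int\M_p\,\nu(dp)$ for a unique probability measure $\nu$, namely the law of the limit. If $\M$ is extremal, $\nu$ is a Dirac mass.
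\end{enumerate}
\end{prop}

To check (S) and (E), we compare the chain with the motion of a single particle. If $x\in\R^n$ has only one nonzero entry $t$, then row $K$ consists of zeros and an entry distributed as $tT_{K,n}$, where
\[
T_{K,n}=\prod_{k=K+1}^n(1-w_1^{(k)}).
\]
Write $T_n=T_{1,n}$. Since $\Var w_1^{(k)}=(k-1)c_k/k^2$, we have
\begin{equation}\label{Tmom}
\E T_n=\frac1n,\qquad \E T_n^2=\frac1{nb_n},\qquad \E T_{K,n}^s=\frac{\E T_n^s}{\E T_K^s}\quad(s>0).
\end{equation}
Define
\[
\tk_n(x)=\sum_j\E\big[(x_jT_n)^2\,\delta_{x_jT_n}\big]\in\mathcal M(\R).
\]
Both $\kappa_n(x)$ and $\tk_n(x)$ have total mass $\|x\|^2/(nb_n)$.

\begin{prop}\label{equi}
Take any weight sequence. Let $x,x'\in W^n$, with $n\to\infty$ along a subsequence, and let $m(x)$, $m(x')$ have the same finite limit. Assume one of the following:
\begin{itemize}
\item[(a)] $\E T_n^3=O(1/(nb_n^2))$, and $\kappa_n(x)$, $\kappa_n(x')$ have the same limit in $\mathcal M(\R)$;
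\item[(b)] $\tk_n(x)$ and $\tk_n(x')$ converge to the same multiple of $\delta_0$.
\end{itemize}
Then $H_n(x)-H_n(x')\to0$ for every test function.
\end{prop}

Let $e_k$ be the elementary symmetric polynomials. For $x\in\R^n$, set $\hat e_k(x)=e_k(x)/\binom nk$ if $k\le n$, and $\hat e_k(x)=0$ otherwise.

\begin{prop}\label{stab1}
Assume $\Sh<\infty$, and let $\pi_n=(\hat e_k)_{k\ge1}$, with values in $\R^\infty$. Then $\E T_n^3=O(n^{-3})$, property (S) holds, and $\pi_n(a^{(n)})$ converges a.s.\ under every consistent distribution. If $\Lambda_{N,K}(x^{(N)},\cdot)\to\mu_K$ weakly for every $K$, then $\mu_K$ has all moments, and $\hat e_k(x^{(N)})\to\int\hat e_k\,d\mu_K$ for $k\le K$.
\end{prop}

\begin{prop}\label{stab2}
Take Dirichlet weights, and let $\pi_n=(m,\tk_n)$, with values in $\R\times\mathcal M(\R)$. Then (S) holds, and the laws $\Lambda_{N,n}(x^{(N)},\cdot)$ in (S) have second moments bounded in $N$. Moreover, $\pi_n(a^{(n)})$ converges a.s.\ under every consistent distribution of finite variance.
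\end{prop}

\begin{prop}\label{ident}
Take Dirichlet weights.
\begin{itemize}
\item[(a)] If $\Sm<\infty$, then $\E T_n^3=O(1/(nb_n^2))$. Along any subsequence of rows, $\kappa_n$ converges iff $\tk_n$ does, and the two limits determine each other.
\item[(b)] If $\Sm=\infty$, every subsequential limit of $\tk_n$ is a multiple of $\delta_0$. Every pair $(\gamma_1,\gamma_2\delta_0)$ with $\gamma_2\ge0$ is the limit of $(m,\tk_n)$ along some sequence of rows.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\pi_n=(\hat e_k)_{k\ge1}$. By Newton's identities, $\pi_n(x)$ converges iff all power sums of $x/n$ do. We use the following deterministic facts from \cite[Section 2]{AN}. Convergence of all these power sums is equivalent to the O-V conditions; every $\omega\in\Omega$ is a limit point; and if the limit point is $\omega$, then $(-1)^ke_k(x/n)$ tends to the coefficient $u_k$ in \eqref{LP}. The function \eqref{LP} determines $\omega$. This gives a Borel bijection, hence a Borel isomorphism, from $\Omega$ to $\Pi_\infty$.

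If $\pi_n(x)$ converges along a subsequence, the measures $\sum_j(x_j/n)^2\delta_{x_j/n}$ have uniformly bounded supports and convergent moments. Since $L_n$ has a finite limit, $\kappa_n(x)$ converges to a measure determined by the limit of $\pi_n(x)$. So (E) follows from Propositions \ref{equi}(a) and \ref{stab1}. Propositions \ref{abstract} and \ref{stab1} now give all three assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The cases are exclusive and exhaustive because $\Sh+\Sc=\infty$ and $\Sm\le\min(\Sh,\Sc)$. Case 1 follows from Theorem \ref{main1}. In the other cases, take $\pi_n=(m,\tk_n)$. Propositions \ref{equi} and \ref{ident} give (E). By Propositions \ref{abstract} and \ref{stab2} and Fatou's lemma, the extremal distributions of finite variance are exactly the $\M_p$, and the disintegration holds. It remains to identify $\Pi_\infty$. In case 2, this is Proposition \ref{ident}(b). In cases 3 and 4, by Proposition \ref{ident}(a), we must find the limits of $(m,\kappa_n)$.

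In case 3, both $L_n$ and $b_n$ tend to infinity. Let $\kappa=\sum_ik_i\delta_{t_i}$ be a finite sum with $t_i\ne0$. Take $\lfloor L_nk_i/t_i^2\rfloor$ entries equal to $b_nt_i$, and give the remaining $n-o(n)$ entries a common value which makes the mean equal to $\gamma_1$. This value is $O(1)$, so these entries contribute a mass $O(1/b_n)$ to $\kappa_n$. Hence $(\gamma_1,\kappa)$ is a limit. Such pairs are dense, and the set of limits is closed.

In case 4, $b_n$ has a finite limit. If $\mu_n$ is the empirical measure of the row, $\kappa_n$ is the image of $b_n^{-1}t^2\mu_n(dt)$ under $t\mapsto t/b_n$. Since $\mu_n$ has mass one, $(m,\kappa_n)$ converges iff $\mu_n$ converges weakly to a law $\mu$ and $\int t^2d\mu_n\to\int t^2d\mu<\infty$. The two limits determine each other, and every such $\mu$ occurs.
\end{proof}

\section{Necessity of the summability condition}\label{onestep}

We first record some facts about one transition. For $x\in\C^n$, let $X=\operatorname{diag}(x)$, and let $P$ be the orthogonal projection onto the hyperplane orthogonal to $\sqrt w=(\sqrt{w_j})_j$. By Cramer's rule, \eqref{poly} is the characteristic polynomial of the restriction of $PXP$ to this hyperplane. For real $x$, interlacing gives
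\begin{equation}\label{interlace}
\sum_ig(y_i)\le\sum_jg(x_j)\qquad\text{if $g\ge0$ is convex and vanishes at some $t_0$.}
\end{equation}
Indeed, one compares $y_i$ with $x_i$ if $y_i\ge t_0$, and with $x_{i+1}$ otherwise.

By exchangeability, for real numbers $t_j$ with average $\bar t$,
\begin{equation}\label{var}
\E\sum_jw_jt_j=\bar t,\qquad \Var\sum_jw_jt_j=\frac{c_n}n\sum_j(t_j-\bar t)^2.
\end{equation}
Let $x^{[j]}$ be $x$ with its $j$-th entry removed. Since $e_k(y)=\sum_jw_je_k(x^{[j]})$, we have $\E\hat e_k(y)=\hat e_k(x)$ for $k<n$. Thus $\hat e_k(a^{(n)})$ is a martingale on the levels $n\ge k$. Here and below, time runs towards the lower levels. Put
\[
V(x)=\frac1{n(n-1)}\sum_j(x_j-m(x))^2=m(x)^2-\hat e_2(x).
\]
From $(n-1)m(y)=nm(x)-\sum_jw_jx_j$, \eqref{var} and \eqref{interlace}, we get for $n\ge3$
\begin{gather}
\Var m(y)=\frac{c_nV(x)}{n-1},\qquad \E V(y)=\Big(1+\frac{c_n}{n-1}\Big)V(x),\label{mV}\\
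|m(y)-m(x)|\le2\sqrt{V(x)},\qquad V(y)\le3V(x).\label{jumps}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main2}]
Under the O-V conditions, $V_l=V(a^{(l)})$ tends to $\delta$. Suppose that they hold with $\delta>0$ with positive probability. Then for some $n\ge2$ and $0<u<u'$, the event $F=\{V_l\in[u,u']\text{ for all }l\ge n\}$ has positive probability. Run the chain down from level $N$. Let $\tau$ be the first level at which $V\notin[u,u']$, or $n$ if this level is reached first. By \eqref{jumps} and \eqref{mV},
\[
3u'\ge\E\big[(V_\tau-V_N)\mathbf 1_{V_N\in[u,u']}\big]
=\E\sum_{l=\tau+1}^N\frac{c_lV_l}{l-1}\ge u\,\PP(F)\sum_{l=n+1}^N\frac{c_l}{l-1}.
\]
Letting $N\to\infty$ gives a contradiction.
\end{proof}

\section{An invariance principle for orbital measures}\label{invariance}

In this section we prove Proposition \ref{equi}. Fix a test function $h$ on $\R^K$, and write $H=H_n$ and $T=T_{K,n}$. By Glaeser's theorem \cite{Gl}, a smooth symmetric function is a smooth function of the elementary symmetric polynomials. The coefficients of \eqref{poly} are polynomials in $x$ and $w$, so $H$ is smooth by induction on $n$. For $\ell\ge0$, put
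\[
\eta(\ell)=\E\big[T^2\min(1,\ell T)\big].
\]

\subsection{Bounds on the gradient}

\begin{prop}\label{gradient}
There is a constant $C$, depending only on $h$, such that the following holds. Let $x\in\R^n$ have distinct entries, and put $g_i=\partial_iH(x)$ and $g_{ij}=(g_i-g_j)/(x_i-x_j)$. For distinct $i,j,k$,
\[
|g_i|\le C\,\E T,\qquad |g_{ij}|\le C\,\E T^2,\qquad |g_{ij}-g_{jk}|\le C\eta(\ell),
\]
where $\ell$ is the diameter of $\{x_i,x_j,x_k\}$.
\end{prop}

\begin{proof}
If $x\le x'$ entrywise, run the two ordered chains with the same weights. By Weyl's monotonicity theorem, the inequality persists at every level. The sums of the two rows of level $K$ differ in expectation by $(K/n)\sum_j(x_j'-x_j)$. Since $h$ is Lipschitz and $\E T=K/n$, the first bound follows. We prove the others in four steps.

\emph{Step 1: extension to complex roots.}
Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. For $u,v\in\R^K$, set
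\[
\tilde h(u+iv)=\chi(\|v\|)\Big(h(u)-\tfrac12\sum_{j,k}\partial_j\partial_kh(u)v_jv_k\Big).
\]
This is a bounded symmetric extension of $h$. For $\|v\|<1/2$, its Levi form is
\[
\frac{\partial^2\tilde h}{\partial y_j\partial\bar y_k}=-\frac18\sum_{p,q}\partial_j\partial_k\partial_p\partial_qh(u)v_pv_q.
\]
So the Levi form is $O(\|v\|^2)$ everywhere, and it vanishes for $\|v\|>3/4$.

Let $\Psi(t)=t^4$ on $[0,1]$ and $\Psi(t)=4t-3$ for $t\ge1$. The function $\Phi(v)=\Psi(\|v\|)$ is convex, with Hessian at least $4\|v\|^2I$ for $\|v\|<1$. Hence, for some $C_0=C_0(h)$, both functions $C_0\Phi(\Im y)\pm\tilde h(y)$ are plurisubharmonic on $\C^K$.

We use the following fact twice. Let $U$ be continuous, symmetric and plurisubharmonic, and let $Q_\zeta$ be a monic polynomial depending holomorphically on $\zeta\in\C$. Then $U(\text{roots of }Q_\zeta)$ is subharmonic in $\zeta$. Indeed, it is continuous, and outside a discrete set the roots are locally holomorphic.

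Formula \eqref{poly} defines the kernels on symmetric functions of complex variables. By the fact just stated, they preserve continuous symmetric plurisubharmonic functions. Put
\[
\tilde H=\Lambda_{n,K}\tilde h,\qquad G=\Lambda_{n,K}(\Phi\circ\Im).
\]
Then $C_0G\pm\tilde H$ are plurisubharmonic on $\C^n$, $G\ge0$, and $\tilde H$ is a bounded extension of $H$.

\emph{Step 2: a bound on $G$.}
We need two classical results. A symmetric convex function of the eigenvalues is convex on Hermitian matrices (Davis \cite{Da}). The imaginary parts of the eigenvalues of a matrix $A$ are majorized by the eigenvalues of $(A-A^*)/2i$ (Ky Fan, see \cite[Chapter III]{Bh}).

By the first result and induction, $\Phi_l=\Lambda_{l,K}\Phi$ is symmetric and convex on $\R^l$. By the second, applied to the compression of $X$,
\[
\Phi_{l-1}(\Im y(x,w))\le\Phi_{l-1}(y(\Im x,w)),\qquad x\in\C^l.
\]
Another induction gives $G(x)\le\Phi_n(\Im x)$.

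Suppose that at most three entries of $x$ are not real, and that $|\Im x_j|\le\rho$ for all $j$. Then $\Im x$ is a convex combination of the vectors $\pm3\rho\mathbf e_j$, where $(\mathbf e_j)$ is the standard basis. Each of these has a single nonzero entry, so
\begin{equation}\label{Gbound}
G(x)\le\E\Psi(3\rho T).
\end{equation}

\emph{Step 3: an estimate in one variable.}
Let $F$ and $\Gamma\ge0$ be continuous on $\C$, with $F$ bounded and $\Gamma\pm F$ subharmonic. Let $M(r)=\max_{|\zeta|\le r}\Gamma$. We claim that
\begin{equation}\label{onevar}
|F(\zeta)-F(0)|\le C|\zeta|\int_0^\infty M(r)\frac{dr}{r^2},
\end{equation}
with an absolute constant. For $p\in\mathbb Z$, let $F_p$ be harmonic in the disc of radius $2^p$, with boundary values $F$. The maximum principle for $\Gamma\pm(F-F_p)$ gives $|F-F_p|\le M(2^p)$ in this disc. Hence
\[
|\nabla(F_{p+1}-F_p)|\le C2^{-p}M(2^{p+1})\qquad\text{for }|\zeta|\le2^{p-1}.
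\]
Since $F$ is bounded, $\nabla F_p\to0$ locally uniformly as $p\to\infty$. Therefore $|\nabla F_p|\le C\sum_{q>p}2^{-q}M(2^q)$ for $|\zeta|\le2^{p-1}$. Choosing $p$ with $2^{p-2}<|\zeta|\le2^{p-1}$, we get
\[
|F(\zeta)-F(0)|\le2M(2^p)+|F_p(\zeta)-F_p(0)|\le C|\zeta|\sum_{q\ge p}2^{-q}M(2^q).
\]
This proves \eqref{onevar}, since $M$ is nondecreasing.

\emph{Step 4: moving two or three roots.}
Let $A$ be a set of two or three indices, and let $Q(z)=\prod_{j\in A}(z-x_j)$. Obtain $x(\zeta)$ from $x$ by replacing the entries indexed by $A$ with the roots of $Q-\zeta$. By Step 1, we can apply Step 3 to $F=\tilde H(x(\zeta))$ and $\Gamma=C_0G(x(\zeta))$. For small real $\zeta$ the roots are real, and the derivative of $F$ at $0$ along the real axis is $\sum_{j\in A}g_j/Q'(x_j)$. We also note that
\[
\int_0^\infty\Psi(tr^{1/d})\frac{dr}{r^2}=C_dt^d,\qquad C_d<\infty,\quad d\in\{2,3\}.
\]

If $A=\{i,j\}$, the derivative is $g_{ij}$. Each root $z$ satisfies $|\Im z|^2\le|\zeta|$, so \eqref{Gbound} and \eqref{onevar} give $|g_{ij}|\le C\E T^2$.

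If $A=\{i,j,k\}$, the derivative is $(g_{ij}-g_{jk})/(x_i-x_k)$. Each root $z$ is at distance at least $\ell/2$ from one of the three entries, so
\[
|\Im z|\le\min\big(|\zeta|^{1/3},(2|\zeta|/\ell)^{1/2}\big).
\]
Integrating in $r$ before taking the expectation, we bound the derivative by $C\,\E\min(T^3,T^2/\ell)=C\eta(\ell)/\ell$.
\end{proof}

\subsection{Comparison of two rows}

For a set $I$ of indices, let $S_I(x)=\sum_{j\in I}(x_j-\bar x_I)^2$, where $\bar x_I$ is the average of $x$ over $I$.

\begin{lem}\label{compare}
For $x,x'\in\R^n$,
\begin{align}
|H(x)-H(x')|&\le\frac Cn\sum_j|x_j-x_j'|,\label{l1}\\
|H(x)-H(x')|&\le C\,\E T^2\,(\|x\|+\|x'\|)\,\|x-x'\|\qquad\text{if }m(x)=m(x').\label{l2}
\end{align}
If $x=x'$ outside $I$, and both $\{x_j\}_{j\in I}$ and $\{x'_j\}_{j\in I}$ have diameter at most $\ell$, then with $S=S_I(x)$ and $S'=S_I(x')$,
\begin{equation}\label{rot}
|H(x)-H(x')|\le C\Big(|m(x)-m(x')|+\E T^2\,|S-S'|+\eta(\ell)\max(S,S')\Big).
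\end{equation}
\end{lem}

\begin{proof}
The first bound of Proposition \ref{gradient} gives \eqref{l1}. The second shows that the component of $\nabla H(x)$ orthogonal to the constant vectors has norm at most $C\E T^2\|x\|$, which gives \eqref{l2}.

By the third bound, if the entries on $I$ have diameter at most $4\ell$, all slopes $g_{ij}$ with $i,j\in I$ are within $C\eta(\ell)$ of one number $\lambda$. Then $S_I(g-\lambda x)\le C\eta(\ell)^2S_I(x)$. So a vector $\dot x$ supported on $I$, orthogonal to $x$ and to the constants, satisfies
\begin{equation}\label{tangent}
|\langle\nabla H(x),\dot x\rangle|\le C\eta(\ell)\sqrt{S_I(x)}\,\|\dot x\|.
\end{equation}
By continuity this also holds when entries coincide.

To prove \eqref{rot}, assume $S\le S'$. By symmetry of $H$, assume also that $x$ and $x'$ are nonincreasing on $I$. Their centred restrictions $u,u'$ to $I$ then satisfy $\langle u,u'\rangle\ge0$. We join $x$ to $x'$ in three moves.

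First translate the entries on $I$ so that the means agree. By \eqref{l1}, this changes $H$ by at most $C|m(x)-m(x')|$. Next, if $S>0$, rotate $u$ to $\sqrt{S/S'}\,u'$ along a great circle. The angle is at most $\pi/2$, so each point of the arc is a combination of its endpoints with coefficients in $[0,1]$, and has entries in $[-2\ell,2\ell]$. By \eqref{tangent}, this costs at most $C\eta(\ell)S$. Finally move radially to $u'$. By the bound on $g_{ij}$, this costs at most $C\E T^2(S'-S)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
(a) Write $\xi=x/b_n$, $\xi'=x'/b_n$ and $L=L_n$, and fix $\varepsilon>0$. For $s>0$,
\[
L^{-1}\#\{j:\xi_j>s\}=\int_{t>s}t^{-2}\,\kappa_n(x)(dt)\le Cs^{-2}.
\]
For almost every $s$, this has the same limit as the corresponding quantity for $\xi'$. Since both rows are ordered, dominated convergence gives
\[
\sum_j|(\xi_j-\varepsilon)_+-(\xi_j'-\varepsilon)_+|
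=\int_\varepsilon^\infty\big|\#\{\xi_j>s\}-\#\{\xi'_j>s\}\big|\,ds=o(L).
\]
The same holds for $-\xi$ and $-\xi'$. Let $J=\{j:\max(|\xi_j|,|\xi_j'|)>2\varepsilon\}$, and let $I$ be its complement. For $j\in J$, $|\xi_j-\xi'_j|$ is at most three times the sum of the $j$-th terms of these two sums. Thus $\sum_J|\xi_j-\xi_j'|=o(L)$. Since $Lb_n=n$, replacing $x_j$ by $x'_j$ for $j\in J$ changes $m(x)$ by $o(1)$, and changes $H(x)$ by $o(1)$ because of \eqref{l1}.

In particular $\sum_I(\xi_j-\xi'_j)=o(L)$. The sums of $\min(\xi_j^2,4\varepsilon^2)$ and of $\min(\xi_j'^2,4\varepsilon^2)$ over all $j$ differ by $o(L)$, by the convergence of $\kappa_n$. So do the sums over $J$, and hence $\sum_I(\xi_j^2-\xi_j'^2)=o(L)$. As the entries on $I$ are bounded by $2\varepsilon$, it follows that $S_I(x)-S_I(x')=o(nb_n)$. Both quantities are at most $Cnb_n$. Finally,
\[
\eta(4\varepsilon b_n)\le4\varepsilon b_n\E T^3\le C\varepsilon/(nb_n).
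\]
By \eqref{rot} and \eqref{Tmom}, $\limsup|H(x)-H(x')|\le C\varepsilon$, with $C$ independent of $\varepsilon$.

(b) Fix $\varepsilon\in(0,1)$, and choose $\ell_n$ such that $\E[T_n^2\min(1,\ell_nT_n)]=\varepsilon\E T_n^2$. Since $T_n=T_KT$, with independent factors and $T_K\le1$, we have $\eta(\ell_n)\,\E T_K^3\le\varepsilon/(nb_n)$. Let $z_j=x_j\mathbf 1_{|x_j|>\ell_n}$. Then
\[
\varepsilon\frac{\|z\|^2}{nb_n}\le\int\min(1,|t|)\,\tk_n(x)(dt)\longrightarrow0.
\]
The vector $x^\circ=(x_j-z_j+m(z))_j$ has the same mean as $x$, and its entries have diameter at most $2\ell_n$. Moreover $\|x-x^\circ\|^2=o(nb_n)$, so $H(x)-H(x^\circ)\to0$ by \eqref{l2}. Treat $x'$ in the same way, and apply \eqref{rot} to the two new vectors with $I=\{1,\dots,n\}$. The means have a common limit, and so do the total masses, so $S-S'=o(nb_n)$. Again $\limsup|H(x)-H(x')|\le C\varepsilon$.
\end{proof}

\section{Conservation of the Olshanski--Vershik parameters}\label{summable}

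In this section we prove Proposition \ref{stab1}, so $\Sh<\infty$. The bound on $\E T_n^3$ follows from
\[
\E(1-w_1)^3\le1-\frac3n+3\E w_1^2\le1-\frac3n+\frac3{n^2}+\frac{3c_n}n.
\]

Let $\varrho=(m^2+V)^{1/2}=(2\hat e_1^2-\hat e_2)^{1/2}$. For $x\in\R^n$, both $\|x\|$ and $|\sum_jx_j|$ are at most $n\varrho(x)$. Newton's identities therefore give $|e_{k-1}(x^{[j]})|\le C_k(n\varrho(x))^{k-1}$. Since $e_k(x^{[j]})=e_k(x)-x_je_{k-1}(x^{[j]})$, formula \eqref{var} yields
\begin{equation}\label{vark}
\Var\hat e_k(y)\le C_k\frac{c_n}n\varrho(x)^{2k},\qquad n>k.
\end{equation}

For $n\ge3$, let $\Delta=\varrho(y)^2-\varrho(x)^2$. By \eqref{jumps}, $\varrho(y)\le C\varrho(x)$. By \eqref{vark} with $k=1,2$,
\[
\E\Delta=2\Var m(y)\le C\frac{c_n}n\varrho(x)^2,\qquad \E\Delta^2\le C\frac{c_n}n\varrho(x)^4.
\]
Taylor's formula gives $\E\varrho(y)^{2k}\le(1+C_kc_n/n)\varrho(x)^{2k}$. We iterate this, and then use \eqref{vark} and Doob's inequality. For $x\in W^N$ and $2\le n\le N$, we obtain
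\begin{gather}
\E_x\varrho(a^{(n)})^{2k}\le C_k\varrho(x)^{2k},\label{moments}\\
\E_x\max_{n\le l\le N}|\hat e_k(a^{(l)})-\hat e_k(x)|^2\le C_k\varrho(x)^{2k}\sum_{l>n}\frac{c_l}l\qquad(k\le n).\label{doob}
\end{gather}
These estimates prove (S); tightness at level one follows by interlacing.

By \eqref{doob} with $k=1,2$ and Chebyshev's inequality, there is a level $n_0$ such that
\begin{equation}\label{lower}
\PP_x\big(\varrho(a^{(n_0)})\ge\varrho(x)/2\big)\ge1/2\qquad\text{for all }N\ge n_0,\ x\in W^N.
\end{equation}
Under any consistent distribution, it follows that
\[
\PP(\varrho(a^{(N)})>R)\le2\,\PP(\varrho(a^{(n_0)})>R/2).
\]
So the variables $\varrho(a^{(N)})$ are tight. Conditioning on $a^{(N)}$ and applying \eqref{doob}, we see that the oscillation of $\hat e_k(a^{(l)})$ over $n\le l\le N$ tends to $0$ in probability as $n\to\infty$, uniformly in $N$. Hence $\hat e_k(a^{(l)})$ converges a.s.

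Finally, suppose that $\Lambda_{N,K}(x^{(N)},\cdot)\to\mu_K$ for every $K$. By tightness at level $n_0$ and \eqref{lower}, $\varrho(x^{(N)})$ is bounded. By \eqref{moments}, every moment of row $K$ is then bounded in $N$. Uniform integrability gives $\hat e_k(x^{(N)})=\E_{x^{(N)}}\hat e_k(a^{(K)})\to\int\hat e_k\,d\mu_K$. \qed

\section{Dirichlet weights with arbitrary parameters}\label{dirichlet}

In this section we prove Propositions \ref{ident} and \ref{stab2}.

\subsection{The motion of one particle}

For $0<r<\infty$ and $\Re s>0$, set
\[
\varphi_r(s)=r\frac{d}{dr}\log\frac{\Gamma(r+s)}{\Gamma(r)}=r\int_0^1q^{r-1}\frac{1-q^s}{1-q}\,dq.
\]
We extend this by $\varphi_0(s)=1$ and $\varphi_\infty(s)=s$. Then $\varphi_r(1)=1$ and $\varphi_r(s+1)-\varphi_r(s)=r/(r+s)$. The variable $1-w_1^{(n)}$ has the beta law with parameters $(n-1)\theta_n$ and $\theta_n$, so
\begin{equation}\label{mellin}
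\E(1-w_1^{(n)})^s=\exp\Big(-\int_{n-1}^n\varphi_r(s)\frac{dt}t\Big),\qquad r=r(t)=t\,\theta_{\lceil t\rceil}.
\end{equation}
This remains true for $\theta_n\in\{0,\infty\}$. Taking $s=2$ gives $\log b_n=\int_1^n\frac r{r+1}\frac{dt}t$. For $t\in(n-1,n]$, we have, up to absolute constants,
\[
\frac r{r+1}\asymp1-c_n,\qquad \frac r{(r+1)^2}\asymp c_n(1-c_n).
\]

\begin{lem}\label{Y}
Let $Y_n=nb_n^{5/4}\E T_n^{5/2}$. Then $\sum_n(1-c_n)Y_n/n<\infty$. If $\Sc=\infty$, then $Y_n\to0$.
\end{lem}

\begin{proof}
The function $(1-q^{3/2})/(1-q)$ increases on $(0,1)$, and its integral is $8/3-2\log2>1.28$. By Chebyshev's integral inequality,
\[
\varphi_r(5/2)-1=\frac r{r+1}\int_0^1(r+1)q^r\frac{1-q^{3/2}}{1-q}\,dq\ge1.28\,\frac r{r+1}.
\]
Hence, for an absolute constant $\varepsilon>0$,
\[
\log\frac{Y_{n-1}}{Y_n}=\int_{n-1}^n\Big(\varphi_r(5/2)-1-\frac54\frac r{r+1}\Big)\frac{dt}t\ge\varepsilon\frac{1-c_n}n.
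\]
This proves the second claim. It also gives $\varepsilon(1-c_n)Y_n/n\le Y_{n-1}-Y_n$, which proves the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ident}]
Bias the law of each $1-w_1^{(k)}$ by its square, and let $Z_n>0$ be the variable $b_nT_n$ under the resulting product law. Then $\tk_n(x)$ is the image of $\kappa_n(x)\otimes\mathrm{Law}(Z_n)$ under multiplication. By \eqref{mellin},
\begin{equation}\label{Z}
\E Z_n^s=\exp\int_1^n\Big(\frac{sr}{r+1}-\varphi_r(2+s)+\varphi_r(2)\Big)\frac{dt}t.
\end{equation}
For real $\sigma\ne0$, with constants depending on $\sigma$,
\[
\Re\varphi_r(2+i\sigma)-\varphi_r(2)=r\int_0^1q^{r+1}\frac{1-\cos(\sigma\log q)}{1-q}\,dq\asymp\frac r{(r+1)^2}.
\]
Indeed, $q(1-\cos(\sigma\log q))/(1-q)^2$ is bounded on $(0,1)$ and has a positive limit at $1$. So $|\E Z_n^{i\sigma}|$ has a positive limit if $\Sm<\infty$, and tends to $0$ otherwise.

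(a) For $s=1,2$, the expression in parentheses in \eqref{Z} is $O(r/(r+1)^2)$. Hence $\E Z_n=nb_n^2\,\E T_n^3$ is bounded. Also, by independence, the first two moments of $Z_n/Z_l$ tend to $1$ as $n\ge l\to\infty$. Thus $\log Z_n$ converges in probability to a finite variable $\log Z$, whose characteristic function has no zero.

It follows that $\kappa_n$ is tight whenever $\tk_n$ is, and that if $\kappa_n\to\kappa$, then $\tk_n$ tends to the multiplicative convolution of $\kappa$ with the law of $Z$. This convolution determines $\kappa$: it preserves the atom at $0$, and on each half-line we can take Fourier transforms in $\log|t|$. This proves (a).

(b) By Esseen's concentration inequality, the probability that $\log Z_n$ lies in a given interval of length $R$ is at most $C_R\int_{-1}^1|\E Z_n^{i\sigma}|\,d\sigma$, which tends to $0$. So a limit of $\tk_n$ gives no mass to $\R\setminus\{0\}$.

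For existence, take $\lfloor n/2\rfloor$ entries equal to each of $\gamma_1\pm\sqrt{\gamma_2b_n}$, and one entry $\gamma_1$ if $n$ is odd. Since $\Sc=\infty$, the mass of $\tk_n$ tends to $\gamma_2$, and $\int|t|^{1/2}\,\tk_n(dt)\le CY_n\to0$.
\end{proof}

\subsection{Linear statistics}

The next lemma compares one transition with the motion of non-interacting particles. We write $[g]=\sup_{s\ne t}|g(s)-g(t)|/|s-t|^{1/2}$.

\begin{lem}\label{interaction}
Let $f\in C^2(\R)$ satisfy $f(0)=f'(0)=0$. For $x\in\R^n$, put $m_2=\|x\|^2/n$. Then
\begin{multline*}
\Big|\E\sum_if(y_i)-\sum_j\E f((1-w_j)x_j)\Big|\\
\le C(1-c_n)\Big([f'']\,m_2^{5/4}+|f''(0)|\big(m(x)^2+m_2/n\big)\Big).
\end{multline*}
\end{lem}

\begin{proof}
For $f(t)=t^2$, the difference is $\E\sum_{j\ne k}w_jw_kx_jx_k=(1-c_n)(m(x)^2-m_2/n)$. We may therefore assume $f''(0)=0$ and $[f'']=1$. The function $\phi(t)=f(t)/t$ is $C^1$, and $|\phi'(t)|\le|t|^{1/2}$.

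Let $\mathbf u_j=P\mathbf e_j$, so that $PXP=\sum_jx_j\mathbf u_j\mathbf u_j^{T}$ and $\langle\mathbf u_j,\mathbf u_k\rangle=\delta_{jk}-\sqrt{w_jw_k}$. Let $\sigma_j$ be the spectral measure of $PXP$ at $\mathbf u_j$. It has mass $1-w_j$, and
\[
\sum_if(y_i)=\tr\big(PXP\,\phi(PXP)\big)=\sum_jx_j\int\phi\,d\sigma_j.
\]
Put $t_j=(1-w_j)x_j$. Indices with $t_j=0$ contribute to neither sum in the lemma. For the others, the identity $(PXP-t_j)\mathbf u_j=-\sqrt{w_j}\,P\sum_{k\ne j}\sqrt{w_k}\,x_k\mathbf e_k$ gives
\[
\int(t-t_j)\,d\sigma_j=w_j\sum_{k\ne j}w_kx_k,\qquad
\int(t-t_j)^2\,d\sigma_j\le w_j\sum_{k\ne j}w_kx_k^2.
\]
In terms of divided differences,
\[
t_j\big(\phi(t)-\phi(t_j)-\phi'(t_j)(t-t_j)\big)=\big(f[t_j,t_j,t]-f[0,t_j,t]\big)(t-t_j)^2.
\]
By the Hermite--Genocchi formula, the first factor on the right has modulus at most $|t_j|^{1/2}$. Integrating against $\sigma_j$, we get
\[
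\Big|x_j\int\phi\,d\sigma_j-f(t_j)\Big|
\le\sum_{k\ne j}w_jw_k\Big(|x_j|^{3/2}|x_k|+\frac{|x_j|^{1/2}x_k^2}{\sqrt{1-w_j}}\Big).
\]
Now $\E w_1w_2=(1-c_n)/n^2$. By exchangeability and \eqref{mellin},
\begin{align*}
\E\Big[\frac{w_1w_2}{\sqrt{1-w_1}};\,w_1<1\Big]
&=\frac{\E(1-w_1)^{1/2}-\E(1-w_1)^{3/2}}{n-1}\\
&\le\frac1{n-1}\int_{n-1}^n\frac r{r+1/2}\frac{dt}t\le C\frac{1-c_n}{n^2}.
\end{align*}
We conclude by summing over $j$ and $k$, since $n^{-1}\sum_j|x_j|^p\le m_2^{p/2}$ for $0<p\le2$.
\end{proof}

For $n\ge2$, define $\En_n=m^2+(2L_n-1)V$. By \eqref{mV}, both $L_nV$ and $\En_n$ are nonnegative martingales along the chain. The total mass of $\tk_n(x)$ is
\begin{equation}\label{mass}
\frac{\|x\|^2}{nb_n}=\frac{m(x)^2}{b_n}+\Big(1-\frac1n\Big)L_nV(x)\le\En_n(x).
\end{equation}
The series $\sum_nc_n/(nL_n)$ and $\sum_n(1-c_n)/(nb_n)$ always converge, because
\[
\frac1{L_{n-1}}-\frac1{L_n}=\frac{c_n}{(n-1)L_n},\qquad
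\frac1{b_{n-1}}-\frac1{b_n}=\frac{1-c_n}{nb_{n-1}}.
\]

Let $\chi$ be smooth, with $\chi$ or $1-\chi$ compactly supported. Set $f(t)=t^2\chi(t)$, $f_n(t)=\E f(tT_n)$, and
\[
U_n(x)=\sum_jf_n(x_j)=\int\chi\,d\tk_n(x).
\]

\begin{lem}\label{increments}
For $x\in W^n$, with $\En=\En_n(x)$ and an absolute constant $C$,
\begin{equation}\label{drift}
|\E U_{n-1}(y)-U_n(x)|\le C\frac{1-c_n}n\Big([f'']\,Y_n\En^{5/4}+|f''(0)|\frac{\En}{b_n}\Big).
\end{equation}
If $\chi$ has compact support, then also
\begin{equation}\label{fluct}
\Var U_{n-1}(y)\le C_\chi(1+\En)^2\Big(\frac1{n^2}+\frac{c_n}{nL_n}\Big).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{drift}, apply Lemma \ref{interaction} to $f_{n-1}$. We have $[f_{n-1}'']\le C[f'']\E T_n^{5/2}$ and $|f_{n-1}''(0)|\le C|f''(0)|/(nb_n)$, while $m_2\le b_n\En\le n\En$.

For \eqref{fluct}, define $\psi_0$ by $\psi_0''=|f''|$ and $\psi_0(0)=\psi_0'(0)=0$. Let $\psi(t)=\E\psi_0(tT_{n-1})$. By \eqref{Tmom},
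\[
|\psi'(t)|\le\frac Cn\min\Big(1,\frac{|t|}{b_n}\Big).
\]
Apply \eqref{interlace} to the convex functions $\psi\pm f_{n-1}$, and then Klein's trace inequality to $\psi$. This gives
\begin{align*}
\Big|U_{n-1}(y)-\sum_jf_{n-1}(x_j)\Big|
&\le\tr\psi(X)-\tr\psi(PXP)\le\tr\big(\psi'(X)(X-PXP)\big)\\
&\le2\sum_jw_jx_j\psi'(x_j)+\frac Cn\Big|\sum_jw_jx_j\Big|.
\end{align*}
The numbers $x_j\psi'(x_j)\ge0$ have average at most $C\En/n$, and the numbers $x_j/n$ have average of modulus at most $\sqrt{\En}/n$. Both families have mean square at most $Cm_2/n^2\le C\En/(nL_n)$. So \eqref{var} bounds the second moment of the right side as claimed.
\end{proof}

\subsection{Convergence of the parameters}

\begin{proof}[Proof of Proposition \ref{stab2}]
We write $U_l$, $\En_l$ and $\tk_l$ for the values at the row $a^{(l)}$. Let $\chi\in C_c^\infty(\R)$. We claim that for all $R,\varepsilon>0$,
\begin{equation}\label{uniform}
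\lim_{n\to\infty}\ \sup_{N\ge n}\ \sup_{\En_N(x)\le R}\PP_x\Big(\max_{n\le l\le N}|U_l-U_N|>\varepsilon\Big)=0.
\end{equation}
Stop the chain when $\En_l$ first exceeds $\rho$. This happens with probability at most $R/\rho$. Before that time, the bounds \eqref{drift} and \eqref{fluct} are dominated by the terms of convergent series, by Lemma \ref{Y}. We apply Doob's inequality to the martingale part of the stopped process, let $n\to\infty$, and then let $\rho\to\infty$. This proves \eqref{uniform}.

\emph{Property (S).}
Suppose that $(m,\tk_N)(x^{(N)})\to(\gamma_1,\kappa)$. By \eqref{mass}, $\En_N(x^{(N)})$ is bounded. Since $\En$ is a martingale, each row has bounded second moment, which gives tightness.

In the rest of this step, limits are taken as $N\to\infty$ and then $n\to\infty$. By \eqref{mV},
\[
\Var m(a^{(n)})=L_NV(x^{(N)})\Big(\frac1{L_n}-\frac1{L_N}\Big)\longrightarrow0,
\]
so $m(a^{(n)})\to\gamma_1$ in $L^2$. By \eqref{uniform}, $\tk_n\to\kappa$ vaguely in probability. In particular, $\PP(\tk_n(\R)<\kappa(\R)-\varepsilon)\to0$. On the other hand, \eqref{mass} and the martingale property of $L_nV$ give $\E\tk_n(\R)\to\kappa(\R)$. Hence $\tk_n(\R)\to\kappa(\R)$ in probability. Vague convergence and convergence of the masses give weak convergence, so (S) holds.

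\emph{Almost sure convergence.}
Take a consistent distribution of finite variance. The reversed martingales $m(a^{(n)})$, $L_nV(a^{(n)})$ and $\En_n$ converge a.s. So $\tk_n(\R)$ converges a.s., and $\En^*=\sup_n\En_n<\infty$. Conditioning on $a^{(N)}$ in \eqref{uniform} shows that $U_n$ is a.s.\ Cauchy. Using a countable dense family of functions $\chi$, we find that $\tk_n$ converges vaguely a.s.

It remains to show that no mass escapes to infinity. Fix $\chi_0\in C_c^\infty(\R)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. Let $U^R_n$ correspond to $\chi(t)=1-\chi_0(t/R)$. For this choice, $f''(0)=0$, $[f'']\le CR^{-1/2}$ and $0\le U_n^R\le\En_n$. Run the chain down from level $N$. Let $\tau$ be the first level with $\En_\tau>\rho$, or $2$ if there is none. By \eqref{drift}, Lemma \ref{Y} and optional stopping for $\En$,
\[
\E U_N^R\le\E U_\tau^R+C\rho^{5/4}R^{-1/2}
\le\E U_2^R+\E[\En_2;\,\En^*>\rho]+C\rho^{5/4}R^{-1/2}.
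\]
The right side does not depend on $N$, and it tends to $0$ if we let $R\to\infty$ and then $\rho\to\infty$. The mass lost in the vague limit is at most $\liminf_NU_N^R$ for every $R$. By Fatou's lemma, it vanishes a.s.
\end{proof}

\section{The disintegration of consistent distributions}\label{disintegration}

We finally prove Proposition \ref{abstract}. Fix a test function $h$, a point $p\in\Pi_\infty$, and rows $z^{(n)}$ with $\pi_n(z^{(n)})\to p$. By (E), for each $\varepsilon>0$ there is $\varepsilon'>0$ such that, for all large $n$,
\begin{equation}\label{unifE}
|H_n(x)-H_n(z^{(n)})|\le\varepsilon\qquad\text{whenever }d(\pi_n(x),p)\le\varepsilon'.
\end{equation}
Let $\pi_N(x^{(N)})\to p$. Since $H_N=\Lambda_{N,n}H_n$ and $|H_n|\le\sup|h|$, property (S) and \eqref{unifE} give
\[
\lim_{n\to\infty}\limsup_{N\to\infty}|H_N(x^{(N)})-H_n(z^{(n)})|=0.
\]
Taking $x^{(N)}=z^{(N)}$ shows that $H_n(z^{(n)})$ is Cauchy. Its limit $H_\infty(p)$ is then the limit of $H_N(x^{(N)})$ for every sequence with $\pi_N(x^{(N)})\to p$. By \eqref{unifE}, $H_\infty$ is continuous on $\Pi_\infty$.

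By tightness, $\Lambda_{N,K}(x^{(N)},\cdot)$ therefore converges weakly to a law depending only on $p$, and continuously so. The kernels preserve bounded continuous functions, so these limits are the row laws of a consistent distribution $\M_p$. This proves the first assertion. By (S) and the portmanteau theorem, $\pi_n(a^{(n)})\to p$ in $\M_p$-probability. In particular, the $\M_p$ are distinct.

Under any consistent distribution,
\begin{equation}\label{harmonic}
\E h(a^{(K)})=\E H_n(a^{(n)}),\qquad n\ge K.
\end{equation}
If $\pi_n(a^{(n)})\to p$ in probability, then \eqref{unifE} and \eqref{harmonic} show that this distribution is $\M_p$. This applies to both components of a convex decomposition of $\M_p$, since they are absolutely continuous with respect to $\M_p$. Hence $\M_p$ is extremal.

Suppose now that $\pi_n(a^{(n)})$ converges $\M$-a.s.\ to a limit of law $\nu$. Dominated convergence in \eqref{harmonic} gives $\E h(a^{(K)})=\int H_\infty\,d\nu$ for every test function, so $\M=\int\M_p\,\nu(dp)$. Under any mixture $\int\M_p\,\nu'(dp)$, the law of $\pi_n(a^{(n)})$ tends to $\nu'$, so the mixing measure is unique. If $\nu$ is not a Dirac mass, conditioning it on two complementary sets of positive measure writes $\M$ as a convex combination of two distinct consistent distributions. Then $\M$ is not extremal. \qed

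\end{document}
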